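\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Chromatic positivity is PP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked in 1995 which graphs have an $e$-positive chromatic symmetric function, and the same question has long been studied for Schur-positivity. We show that neither question has an efficiently checkable answer unless the polynomial hierarchy collapses. Every graph of independence number two is $e$-positive, and we prove that at independence number three both $e$-positivity and Schur-positivity are $\PP$-complete. This holds for graphs with a single independent set of size three, and $e$-positivity stays $\PP$-complete for graphs known to be Schur-positive. As a result, the order relations of the chromatic posets of Dahlberg, She and van Willigenburg are $\PP$-hard. The proof rests on a family of graphs for which positivity is equivalent to one inequality between permanents.
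\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When Stanley~\cite{Stan95} defined the chromatic symmetric function $X_G$, he asked for which graphs it is $e$-positive. That question and its analogue for Schur-positivity have guided the subject since. One line of work looks for sufficient conditions. Incomparability graphs of $(3+1)$-free posets were conjectured to be $e$-positive by Stanley and Stembridge~\cite{StanStem}. They were shown to be Schur-positive by Gasharov~\cite{Gasharov}, and $e$-positive by Hikita~\cite{Hikita} using a reduction of Guay-Paquet~\cite{GP}. There is now a second proof~\cite{GMRWW}, a $q$-analogue~\cite{OpenAI} and an extension to proper circular arc graphs~\cite{Vailaya}. Another line looks for obstructions, such as missing connected partitions~\cite{Wolfgang} and cut vertices~\cite{DSvWtrees,Tom}. The two lines meet for special families like complete multipartite graphs~\cite{SWW}, but natural general criteria have failed. Avoiding contractions to the claw does not give $e$-positivity~\cite{DFvW}, and claw-free graphs need not be Schur-positive~\cite{MM,Prajapati}. Dahlberg, She and van Willigenburg~\cite{DSvW} recast both questions by introducing two posets on connected graphs, in which the $e$-positive and the Schur-positive graphs, respectively, are those weakly above the complete graph.

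Here we explain why no general criterion has been found. We prove that deciding $e$-positivity and deciding Schur-positivity are $\PP$-complete problems for graphs of independence number three, the smallest value at which either property can fail. So, unless the polynomial hierarchy collapses, neither property nor its failure always has a short certificate. We know of no earlier hardness result for either problem. The closest in spirit is the theorem of Ikenmeyer, Pak and Panova~\cite{IPP} that deciding the positivity of a symmetric group character value is $\PP$-complete. Their problem concerns a single number. For us it is not enough to make one coefficient of $X_G$ hard, because every other coefficient has to be kept non-negative at the same time.

Section~\ref{sec:background} collects what we need about symmetric functions and complexity. In Section~\ref{sec:graphs} we attach a graph to a $0/1$ matrix, and show in Theorem~\ref{thm:criterion} that its $e$-positivity and its Schur-positivity are each equivalent to one inequality between permanents. In Section~\ref{sec:permanents} we remove the signs from a permanent, in the spirit of the parity separation of Curticapean~\cite{Curticapean}. These are combined in Section~\ref{sec:complexity}, where our main result is Theorem~\ref{thm:main} and its consequence for the chromatic posets is Corollary~\ref{cor:posets}. Section~\ref{sec:further} describes what remains open.

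\section{Background}
\label{sec:background}

All graphs are finite and simple. The {\it independence number} $\alpha(G)$ is the largest size of a set of pairwise non-adjacent vertices. The {\it chromatic symmetric function} of $G$ is
$$X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},$$
where $\kappa$ runs over the proper colorings of $G$ by positive integers. We write $m_\lambda$, $e_\lambda$, $h_\lambda$, $p_\lambda$ and $s_\lambda$ for the usual bases of symmetric functions~\cite{M79}, with $e_0=h_0=1$ and $h_i=0$ for $i<0$. The transpose of $\lambda$ is $\lambda^t$ and its number of parts is $l(\lambda)$. The coefficient of $b_\lambda$ in $F$ is $[b_\lambda]F$, and $\one(P)$ is $1$ if $P$ is true and $0$ otherwise. A graph is {\it $e$-positive}, respectively {\it Schur-positive}, if all coefficients of $X_G$ in the elementary, respectively Schur, basis are non-negative. Each $e_\lambda$ is Schur-positive, so the first property implies the second.

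\begin{example}
The claw has independence number three. Its chromatic symmetric function is
$4e_{(4)}+5e_{(3,1)}-2e_{(2,2)}+e_{(2,1,1)}$, and the coefficient of $s_{(2,2)}$ is $-1$.
\end{example}

\begin{theorem}[Stanley~\cite{stanley2} Exercise 7.47]\label{thm:two}
If $\alpha(G)\leq 2$ then $G$ is $e$-positive.
\end{theorem}

A poset is {\it $(3+1)$-free} if every element is comparable to some element of every three-element chain. Its {\it incomparability graph} joins the pairs of incomparable elements.

\begin{theorem}[Guay-Paquet~\cite{GP}, Hikita~\cite{Hikita}]\label{thm:SS}
The incomparability graph of a $(3+1)$-free poset is $e$-positive.
\end{theorem}

For connected graphs $G$ and $H$ on $n$ vertices, the {\it chromatic posets} of~\cite{DSvW} have $G\geq_e H$, respectively $G\geq_s H$, when
$$X_G-\frac{[e_{(n)}]X_G}{[e_{(n)}]X_H}X_H\qquad\text{is $e$-positive,}$$
respectively when
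$$X_G-\frac{[s_{(1^n)}]X_G}{[s_{(1^n)}]X_H}X_H\qquad\text{is Schur-positive.}$$

\begin{theorem}[Dahlberg, She and van Willigenburg~\cite{DSvW} Section 2]\label{thm:DSvW}
A connected graph $G$ on $n$ vertices is $e$-positive if and only if $G\geq_e K_n$, and is Schur-positive if and only if $G\geq_s K_n$.
\end{theorem}

We will extract coefficients by duality, as in~\cite{Stan98}. Let $\langle\ ,\ \rangle$ be the bilinear form for which $\langle e_\lambda,m_\mu\rangle=\one(\lambda=\mu)$. It is the Hall inner product twisted by the involution $\omega$, so it is symmetric and
\begin{equation}\label{eq:dual}
[e_\lambda]F=\langle F,m_\lambda\rangle,\qquad [m_\lambda]F=\langle F,e_\lambda\rangle,\qquad [s_{\lambda^t}]F=\langle F,s_\lambda\rangle .
\end{equation}
In particular $\langle e_ue_t,F\rangle=[x_1^ux_2^t]F$, which depends only on the restriction of $F$ to two variables.

Regard symmetric functions as polynomials in $e_1,e_2,\ldots$, let $\partial_j=\partial/\partial e_j$, and let $D_j$ be the adjoint of $\partial_j$. Then $[m_\mu]D_jF$ is the number of parts of $\mu$ equal to $j$, times the coefficient in $F$ of the monomial function obtained by deleting one such part. Hence, if $F$ counts colorings, then $D_jF$ counts the same colorings together with $j$ new vertices that share a color used nowhere else.

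Differentiating $\sum_{i\geq1}p_iz^i/i=-\log(1-e_1z+e_2z^2-\cdots)$ gives
\begin{equation}\label{eq:dp}
\partial_jp_i=(-1)^{j-1}i\,h_{i-j}.
\end{equation}
In two variables, where $1-e_1z+e_2z^2=(1-x_1z)(1-x_2z)$, it also gives for $\sigma\geq1$
\begin{equation}\label{eq:gegenbauer}
\partial_1^{\sigma}p_i=i\,(\sigma-1)!\sum_{f+g=i-\sigma}\binom{f+\sigma-1}{\sigma-1}\binom{g+\sigma-1}{\sigma-1}x_1^fx_2^g .
\end{equation}
The cases $\sigma=1,2$ together show that $\partial_1h_i=\sum_{f+g=i-1}(f+1)(g+1)x_1^fx_2^g$ in two variables.

We now turn to complexity. A function is in $\GapP$ if it is a difference of two $\#\mathsf P$ functions. This class is closed under sums of polynomially many terms with integer coefficients computable in polynomial time. A decision problem is in $\PP$ if its positive instances are those at which some $\GapP$ function is positive~\cite{FFK}. The polynomial hierarchy $\PH$ is the union of $\mathsf{NP}$, $\mathsf{coNP}$ and the classes obtained from them by allowing any fixed number of further quantifiers. Hardness and completeness always refer to polynomial-time many-one reductions.

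\begin{theorem}\label{thm:PP}
We have the following.
\begin{enumerate}[(i)]
\item {\rm (Gill~\cite{Gill})} Deciding whether more than half of all assignments satisfy a Boolean formula is $\PP$-complete.
\item {\rm (Fortnow and Reingold~\cite{FR})} The class $\PP$ is closed under polynomial-time truth-table reductions.
\item {\rm (Toda~\cite{Toda})} We have $\PH\subseteq\mathsf P^{\PP}$. Hence, if a $\PP$-hard problem lies in $\PH$, then $\PH$ collapses to a finite level.
\end{enumerate}
\end{theorem}

\begin{theorem}[Valiant~\cite{Valiant}, see~\cite{BCS} Chapter 21]\label{thm:Valiant}
Let $g(y_1,\ldots,y_N)$ be a formula built from variables and the constants $\pm1$ by addition and multiplication. One can construct in polynomial time a square matrix $W$ with entries in $\{-1,0,1\}$ such that, for some positive integer $C$,
$$\per W=C\sum_{y\in\{0,1\}^N}g(y).$$
\end{theorem}

\begin{remark}\label{rem:subdivide}
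The permanent of $W$ is the total weight of the cycle covers of the digraph with weighted adjacency matrix $W$. An arc of integer weight $w$ can be replaced, without changing this total, by $|w|$ paths of length two. Each path runs through its own new vertex, which carries a loop. Its first arc has the sign of $w$ as weight, and its other arc and the loop have weight $1$. Valiant's matrix has entries in a fixed finite set of rational numbers, and we obtain the form above by clearing denominators and making this replacement.
\end{remark}

\section{Graphs with one independent triple}
\label{sec:graphs}

In this section we build graphs whose positivity is decided by a single coefficient. Let $M$ be a $0/1$ matrix with a set $B$ of $r\geq1$ rows and a set $A$ of $r+1$ columns, and fix $q\in A$. For $v\in A$ let $Z(v)$ be the permanent of $M$ with column $v$ deleted. Let $H$ be the graph on $A\cup B\cup\{a,b,c\}$ with the following edges.
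\begin{enumerate}[(i)]
\item The edge $\beta v$ for all $\beta\in B$ and $v\in A$ with $M_{\beta v}=1$.
\item The edge $b\beta$ for all $\beta\in B$.
\item The edges $ab$, $ac$, $bc$ and $aq$.
\end{enumerate}
We define $\Gamma=\Gamma(M,q)$ to be the \emph{complement} of $H$. See Figure~\ref{fig:H}. Throughout this section we put
$$k=r+2\qquad\text{and}\qquad n=2k,$$
so that $\Gamma$ has $n$ vertices.

\begin{figure}[h]
\begin{tikzpicture}
\draw (0,0) rectangle (4,.8);
\draw (0,2) rectangle (4,2.8);
\node at (2.3,.4) {$B$};
\node at (2.3,2.4) {$A$};
\draw[dashed] (2.3,.8)--(2.3,2);
\node[right] at (2.3,1.4) {$M$};
\draw (-2,.4)--(-2,2.4)--(-3.5,1.4)--(-2,.4)--(.5,2.4);
\draw[double] (-2,2.4)--(0,.4);
\filldraw (-2,.4) circle [radius=2pt] node[below] {$a$};
\filldraw (-2,2.4) circle [radius=2pt] node[above] {$b$};
\filldraw (-3.5,1.4) circle [radius=2pt] node[left] {$c$};
\filldraw (.5,2.4) circle [radius=2pt] node[right] {$q$};
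\end{tikzpicture}
\caption{The complement $H$ of $\Gamma(M,q)$. The double line joins $b$ to every vertex of $B$.}
\label{fig:H}
\end{figure}

\begin{remark}\label{rem:shape}
The graph $\Gamma$ is connected. Deleting $bc$ from $H$ leaves a bipartite graph with sides $B\cup\{a\}$ and $A\cup\{b,c\}$, and $a$ is the only common neighbor of $b$ and $c$ in $H$. So $\{a,b,c\}$ is the only independent set of size three in $\Gamma$, and by Theorem~\ref{thm:two} adding the edge $bc$ to $\Gamma$ gives an $e$-positive graph.
\end{remark}

We first replace $M$ by an average of much simpler matrices. This is the rook theory argument of Stanley and Stembridge~\cite{StanStem}, which also underlies the reduction of Guay-Paquet~\cite{GP}. For $S\subseteq B\cup\{a\}$ let $\Gamma_S$ be obtained from $\Gamma$ by making each vertex of $S$ adjacent to no vertex of $A$, and each other vertex of $B\cup\{a\}$ adjacent to all of $A$. Up to isomorphism $\Gamma_S$ depends only on $j=\#(S\cap B)$ and $\epsilon=\one(a\in S)$, and we also call it $\Gamma_{j,\epsilon}$. For a bijection $\pi:B\cup\{a\}\to A$ let $S(\pi)$ be the set of vertices $y$ such that $y\pi(y)$ is an edge of $H$.

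\begin{lemma}\label{lem:average}
We have
$$X_\Gamma=\frac1{(r+1)!}\sum_{\pi}X_{\Gamma_{S(\pi)}}.$$
\end{lemma}

\begin{proof}
All of these graphs agree after $A$ is deleted. Fix a proper coloring of what remains and a set $C$ of $r+1$ colors. We count the extensions that use the colors $C$ on the clique $A$. If $b$ or $c$ has its color in $C$, there are none in any of the graphs. Otherwise let $I$ be the set of vertices of the clique $B\cup\{a\}$ whose color is in $C$.

An extension in $\Gamma$ consists of an injection $I\to A$ along edges of $H$, followed by any assignment of the other $r+1-\#I$ colors of $C$. So the number of extensions is the number of $\pi$ with $I\subseteq S(\pi)$. In $\Gamma_S$ the number of extensions is $(r+1)!$ if $I\subseteq S$ and is zero otherwise. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:epsone}
The graph $\Gamma_{j,1}$ is $e$-positive for all $j$.
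\end{lemma}

\begin{proof}
Let $a\in S$. Order the vertices by $a<c<b$, by $\beta<b$ for all $\beta\in B$, and by $y<v$ for all $y\in S$ and $v\in A$. This is a partial order with incomparability graph $\Gamma_S$. Its only three-element chain is $a<c<b$, and every other element is comparable to $a$ or to $b$. Now apply Theorem~\ref{thm:SS}.
\end{proof}

The graphs $\Gamma_{j,0}$ contain claws, and we will expand them directly. Let $J$ and $J^+$ be the restrictions of $\Gamma_{j,0}$ to $A\cup B$ and to $A\cup B\cup\{b\}$. The graph $J$ is obtained from the disjoint union of $K_{r+1}$ and $K_j$ by adding $r-j$ vertices adjacent to everything, so
$$X_J=(r+1)!\,j!\,D_1^{r-j}(e_{r+1}e_j).$$
The functions $m_\lambda$ with $l(\lambda)\geq3$ span the ideal $(e_3,e_4,\ldots)$, which $\partial_1$ preserves. So by equation~\eqref{eq:dual} only products of at most two elementary functions occur, and we may write
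$$X_J=\sum_{t=0}^rw_t\,e_ue_t,\qquad\text{where from now on }u=2r+1-t.$$

\begin{lemma}\label{lem:w}
We have $w_t\geq0$ for all $t$, and $w_t=0$ for $t>j$. If $j=r$ then $w_t=0$ for $t<r$. If $r\geq5$ and $2\leq j<r$, then $w_{t+1}\geq w_t/(4r)$ for $t=0,1$.
\end{lemma}

\begin{proof}
The case $j=r$ is clear, so let $\sigma=r-j\geq1$. In two variables $m_{(u,t)}=e_2^tp_{u-t}$, and therefore
$$w_t=(r+1)!\,j!\,[x_1^{r+1}x_2^j]\,e_2^t\,\partial_1^\sigma p_{u-t}.$$
This is zero for $t>j$. For $t\leq j$ equation~\eqref{eq:gegenbauer} gives
$$w_t=(r+1)!\,j!\,(\sigma-1)!\,(2r+1-2t)\binom{r+\sigma-t}{\sigma-1}\binom{r-1-t}{\sigma-1}>0.$$
Hence for $t=0,1$, under the stated conditions,
$$\frac{w_{t+1}}{w_t}=\frac{2r-1-2t}{2r+1-2t}\cdot\frac{r+1-t}{r+\sigma-t}\cdot\frac{j-t}{r-1-t}\geq\frac12\cdot\frac12\cdot\frac1r,$$
as required.
\end{proof}

The next lemma adds the vertex $b$. Its weights are transition probabilities of the kind used by Hikita~\cite{Hikita}.

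\begin{lemma}\label{lem:addb}
We have $X_{J^+}=\sum_{t=0}^rw_t\,(\theta_t\,e_{u+1}e_t+\theta'_t\,e_ue_{t+1})$, where
$$\theta_t=\frac{(u-r)(u+1)}{u-t}\geq\frac{u+1}2\qquad\text{and}\qquad\theta_t'=\frac{(r-t)(t+1)}{u-t}\geq0.$$
\end{lemma}

\begin{proof}
If a graph on $N$ vertices has a triangle-free complement with $\mu_i$ matchings of size $i$, then its chromatic symmetric function is $\sum_i\mu_i\,i!\,(N-2i)!\,m_{(2^i,1^{N-2i})}$. We identify this function with the sequence $(\mu_i)$. For an integer $\rho$ let $L_\rho$ be the linear map from degree $2r+1$ to degree $2r+2$ given by
$$(\mu_i)\mapsto\big(\mu_i+(\rho-i+1)\mu_{i-1}\big).$$
It describes the effect of adding to a bipartite complement one vertex joined to the whole of a side of size $\rho$. Thus $X_{J^+}=L_rX_J$. Applying the same observation to the disjoint union of $K_u$ and $K_t$ gives
$$L_t(e_ue_t)=(u+1)e_{u+1}e_t\qquad\text{and}\qquad L_u(e_ue_t)=(t+1)e_ue_{t+1}.$$
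Since $L_\rho$ is affine in $\rho$, we have $L_r=\frac{u-r}{u-t}L_t+\frac{r-t}{u-t}L_u$, which gives the formula. The inequalities hold because $t\leq r$ and $2(u-r)=u-t+1$.
\end{proof}

\begin{proposition}\label{prop:expansion}
There are numbers $\gamma_{i,t}$, depending only on $r$, such that
$$X_{\Gamma_{j,0}}=\sum_{t=0}^rw_t\Big(e_{u+1}e_{t+1}e_1+\sum_{i=0}^k\gamma_{i,t}\,e_{n-i}e_i\Big).$$
We have $\gamma_{k,t}=-k\,\one(t=r)$. For $i<k$ and $d=n-2i$ we have the following.
\begin{enumerate}[(i)]
\item If $t\leq i-3$ then $\gamma_{i,t}=0$.
\item If $t=i-2$ then $\gamma_{i,t}=i\big(\frac{(i-1)d}{2(d+1)}-1\big)$.
\item If $t=i-1$ then $\gamma_{i,t}\geq i\big(\frac{u+1}2+2d-1\big)$.
\item If $t\geq i$ and $r\geq2$ then $\gamma_{i,t}\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\Gamma_{j,0}$ both $a$ and $c$ are adjacent to all of $A\cup B$. Sorting colorings according to which of $a,b,c$ share a color gives
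$$X_{\Gamma_{j,0}}=(D_3+2D_1D_2)X_J+(D_2+D_1^2)X_{J^+}.$$
By equation~\eqref{eq:dual} and Lemma~\ref{lem:addb}, the coefficient of $e_\lambda$ is therefore the sum over $t$ of $w_t$ times
\begin{equation}\label{eq:gamma}
[x_1^ux_2^t](\partial_3+2\partial_1\partial_2)m_\lambda+\theta_t\,Q(u+1,t)+\theta'_t\,Q(u,t+1),
\end{equation}
where $Q(f,g)=[x_1^fx_2^g](\partial_2+\partial_1^2)m_\lambda$. We only need $Q(f,g)$ when $f\geq g$ and $f+g=n-2$. The operators $\partial_1$ and $\partial_2$ commute with restriction to two variables, and $\partial_3$ commutes with restriction to three variables.

{\bf Case 1:} Say $l(\lambda)\geq3$. Then $m_\lambda$ vanishes in two variables, so only $\partial_3$ contributes. In three variables $m_\lambda$ is zero if $l(\lambda)\geq4$, and is divisible by $e_3^2$ if $\lambda_3\geq2$. For $\lambda=(\lambda_1,\lambda_2,1)$ it equals $e_3m_{(\lambda_1-1,\lambda_2-1)}$. So~\eqref{eq:gamma} equals $\one(\lambda=(u+1,t+1,1))$.

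{\bf Case 2:} Say $\lambda=(k,k)$. In two variables $m_\lambda=e_2^k$, so the terms with $\partial_1$ vanish and $Q(f,g)=k\,\one(g=k-1)$. This is non-zero in~\eqref{eq:gamma} only as $Q(u,t+1)$ with $t=r$, and $\theta'_r=0$. Since $m_\lambda=(p_k^2-p_n)/2$, equation~\eqref{eq:dp} gives $\partial_3m_\lambda=k(h_{k-3}p_k-h_{n-3})$. Its coefficient of $x_1^ux_2^t$ is
\begin{equation}\label{eq:dkk}
k\big(\one(u\geq k)-1\big)=-k\,\one(t=r).
\end{equation}

{\bf Case 3:} Say $\lambda=(n-i,i)$ with $0\leq i<k$, so that $d\geq2$. For $i\geq1$ we have $m_\lambda=p_{n-i}p_i-p_n$ and hence
$$\partial_3m_\lambda=(n-i)h_{n-i-3}p_i+i\,h_{i-3}p_{n-i}-n\,h_{n-3}.$$
As $u\geq k-1\geq i$, the three products have coefficients $1+\one(t\geq i)$, $\one(t\leq i-3)$ and $1$ at $x_1^ux_2^t$. This gives
$$[x_1^ux_2^t]\,\partial_3m_\lambda=(n-i)\one(t\geq i)-i\,\one(t\geq i-2),$$
which is also correct for $i=0$.

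In two variables $m_\lambda=e_2^ip_d$, so $\partial_2m_\lambda=i\,e_2^{i-1}p_d-d\,e_2^ih_{d-2}$. Using equations~\eqref{eq:dp} and~\eqref{eq:gegenbauer} we obtain
\begin{align*}
[x_1^ux_2^t]\,\partial_1\partial_2m_\lambda&=id\,\one(t\geq i-1)-d(u-i+1)(t-i+1)\one(t\geq i),\\
Q(f,g)&=i\,\one(g=i-1)+d\big((f-i+1)(g-i+1)-1\big)\one(g\geq i).
\end{align*}
Note that $Q(f,g)\geq0$. We now substitute these formulas into~\eqref{eq:gamma}.

If $t\leq i-3$ then every term is zero. If $t=i-2$ then what remains is $-i+i\theta'_t$, and here $r-t=d/2$ and $u-t=d+1$. If $t=i-1$ then~\eqref{eq:gamma} is at least $-i+2id+i\theta_t$. This proves (i), (ii) and (iii).

Finally let $t\geq i$ and $r\geq2$. Then $\theta_t\geq(u+1)/2\geq2$ and
$$Q(u+1,t)\geq d(u-i+1)(t-i+1).$$
So $\theta_tQ(u+1,t)$ absorbs the negative part of $2\partial_1\partial_2m_\lambda$, while $\partial_3m_\lambda$ contributes $d>0$. This proves (iv).
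\end{proof}

\begin{example}
For $r=j=1$ we have $X_J=2e_2e_1$, and evaluating~\eqref{eq:gamma} gives
$$X_{\Gamma_{1,0}}=120e_{(6)}+40e_{(5,1)}+24e_{(4,2)}-6e_{(3,3)}+2e_{(3,2,1)}.$$
\end{example}

\begin{lemma}\label{lem:epszero}
Let $r\geq5$ and $j\geq2$. Every coefficient of $X_{\Gamma_{j,0}}$ in the elementary basis is non-negative except possibly that of $e_{(k,k)}$. Every coefficient in the Schur basis is non-negative except possibly that of $s_{(2^k)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:w} all $w_t$ are non-negative. For $i<k$, the only $\gamma_{i,t}$ that can be negative is $\gamma_{i,i-2}$, which requires $i\geq2$. If $i\geq4$ then $(i-1)d\geq3d\geq2(d+1)$, so it too is non-negative.

Let $i\in\{2,3\}$. If $j=r$ then $w_{i-2}=0$, so suppose $j<r$. For $t=i-1$ we have $u\geq2r-1$ and $d\geq2r-2$, and hence $\gamma_{i,i-1}\geq i(5r-5)\geq4ri$. Since $\gamma_{i,i-2}\geq-i$, Lemma~\ref{lem:w} gives
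$$w_{i-1}\gamma_{i,i-1}+w_{i-2}\gamma_{i,i-2}\geq0.$$
This proves the first claim.

If $j<r$ then $w_r=0$, so the coefficient of $e_{(k,k)}$ is zero and $\Gamma_{j,0}$ is $e$-positive. If $j=r$ then $w_r$ is the only non-zero $w_t$, and $\gamma_{k-1,r}\geq3(k-1)\geq k$ by Proposition~\ref{prop:expansion} (iii). So $X_{\Gamma_{r,0}}$ is an $e$-positive function plus
$$-kw_r\,(e_ke_k-e_{k+1}e_{k-1})=-kw_r\,s_{(2^k)},$$
where the equality is the Jacobi--Trudi identity. This proves the second claim.
\end{proof}

We can now describe exactly when $\Gamma$ is positive.

\begin{theorem}\label{thm:criterion}
Let $r\geq5$ and suppose that at least three columns of $M$ consist entirely of ones. Then
\begin{enumerate}[(i)]
\item $\Gamma(M,q)$ is $e$-positive if and only if $(r+1)Z(q)\geq\sum_{v\in A}Z(v)$, and
\item $\Gamma(M,q)$ is Schur-positive if and only if $(r+2)Z(q)\geq\sum_{v\in A}Z(v)$.
\end{enumerate}
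\end{theorem}

\begin{proof}
Every bijection $\pi$ sends at least two rows to columns of ones, so only graphs $\Gamma_{j,\epsilon}$ with $j\geq2$ occur in Lemma~\ref{lem:average}. By Lemmas~\ref{lem:epsone} and~\ref{lem:epszero}, $\Gamma$ is $e$-positive if and only if $[e_{(k,k)}]X_\Gamma\geq0$, and is Schur-positive if and only if $[s_{(2^k)}]X_\Gamma\geq0$. It remains to compute these two numbers.

By Remark~\ref{rem:shape}, $X_\Gamma$ pairs to zero with the ideal $(e_3^2,e_4,e_5,\ldots)$. Modulo this ideal we have
$$m_{(k,k)}\equiv e_2^k-k\,e_3e_2^re_1\qquad\text{and}\qquad s_{(k,k)}\equiv e_2^k-(k-1)\,e_3e_2^re_1.$$
The first congruence follows from equation~\eqref{eq:dkk}. The second follows from $s_{(k,k)}=\det(e_{2-i+j})_{1\leq i,j\leq k}$, in which only the identity and the $k-1$ adjacent transpositions survive.

Next, $\langle X_\Gamma,e_2^k\rangle$ is $k!$ times the number of perfect matchings of $H$. A perfect matching cannot contain $ac$, since the $r$ vertices of $B$ would then have to cover the $r+2$ vertices of $A\cup\{b\}$. So it contains $bc$ and $aq$, and $\langle X_\Gamma,e_2^k\rangle=k!\,Z(q)$. In a coloring with class sizes $(3,2^r,1)$ the class of size three is $\{a,b,c\}$ and the classes of size two match $B$ into $A$. So $\langle X_\Gamma,e_3e_2^re_1\rangle=r!\sum_vZ(v)$. By equation~\eqref{eq:dual},
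\begin{align*}
[e_{(k,k)}]X_\Gamma&=k\,r!\,\Big((r+1)Z(q)-\sum_{v\in A}Z(v)\Big),\\
[s_{(2^k)}]X_\Gamma&=(r+1)!\,\Big((r+2)Z(q)-\sum_{v\in A}Z(v)\Big),
\end{align*}
and the theorem follows.
\end{proof}

\section{Differences of permanents}
\label{sec:permanents}

The matrix in Theorem~\ref{thm:Valiant} has signs, whereas the matrix in Theorem~\ref{thm:criterion} does not. Curticapean~\cite{Curticapean} showed that a signed count of perfect matchings in a graph can be written as a difference of two unsigned counts. We need a version of this for permanents, in which the two counts come from the same matrix, and we prove it here.

Let $D$ be a digraph, with loops allowed, and with a vertex $o$ that is the head of no arc. For a vertex $v$, a {\it $v$-cover} is a set of arcs such that every vertex other than $o$ is the head of exactly one of them, every vertex other than $v$ is the tail of exactly one of them, and $v$ is the tail of none. In other words, it is a path from $o$ to $v$ together with a cycle cover of the remaining vertices. Let $Z_D(v)$ be the number of $v$-covers.

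Let $M_D$ be the $0/1$ matrix with a row for each vertex other than $o$ and a column for each vertex, that has a one in row $y$ and column $v$ exactly when $v\to y$ is an arc. Then $Z_D(v)$ is the permanent of $M_D$ with column $v$ deleted.

\begin{proposition}\label{prop:separate}
Let $W$ be an $N\times N$ matrix with entries in $\{-1,0,1\}$, of which $m$ are negative, and let $\eta\geq1$. One can construct in time polynomial in $N+\eta$ a digraph $D$, with $O(N+m+\eta)$ vertices including $o$, $z_0$ and $z_1$, such that the numbers $Z_\tau=Z_D(z_\tau)$ satisfy
$$Z_0-Z_1=2^{m+\eta}\per W\qquad\text{and}\qquad|Z_0-Z_1|\leq2^{-\eta}(Z_0+Z_1).$$
\end{proposition}

\begin{proof}
Start with the digraph of $W$ and delete its negative arcs $y_i\to y_i'$ for $1\leq i\leq m$. Put $L=m+\eta$. Add a vertex $o=g_0^0$, and for $1\leq i\leq L$ and $\tau\in\{0,1\}$ add vertices $f_i^\tau$ and $g_i^\tau$, each with a loop. The {\it $i$-th block} consists of these four loops and, for both values of $\tau$, the arcs
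$$g_{i-1}^\tau\to f_i^\tau,\qquad f_i^\tau\to g_i^\tau,\qquad g_{i-1}^\tau\to g_i^{1-\tau}.$$
If $i\leq m$ it also contains the arcs
$$y_i\to f_i^\tau,\qquad f_i^\tau\to y_i'.$$
There is no vertex $g_0^1$, and arcs out of it are omitted. Let $z_\tau=g_L^\tau$. We give each arc $g_{i-1}^\tau\to f_i^\tau$ weight $3$ and all other arcs weight $1$, and count covers with weights. At the end we remove the weights as in Remark~\ref{rem:subdivide}, which changes neither $Z_0$ nor $Z_1$.

Give a $z_\tau$-cover the sign $(-1)^\tau$, so that the signed total is $Z_0-Z_1$. Call $g_i^\tau$ {\it active} in a cover if the cover does not contain a loop at it. At levels $i=0$ and $i=L$ exactly one vertex is active.

{\bf Cancellation:} Suppose that at some level either no vertex or both vertices are active, and let $i$ be the first such level. Exchange the superscripts $0$ and $1$ in all arcs of the cover that lie in blocks $i+1,\ldots,L$. Each of these blocks is symmetric under the exchange, and so is the set of active vertices at level $i$. We therefore get a cover with the same weight, the same first such level and the opposite sign. This operation is an involution, so all of these covers cancel.

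{\bf The remaining covers:} Now exactly one vertex $g_i^{\tau_i}$ is active at each level, and the sign of the cover is $\prod_i(-1)^{\tau_i-\tau_{i-1}}$. In block $i$ the cover has one arc leaving level $i-1$ and one non-loop arc entering level $i$. Counting arcs into and out of $\{f_i^0,f_i^1\}$ shows that, for $i\leq m$, the block contains an arc leaving $y_i$ if and only if it contains an arc entering $y_i'$. In that case we say that the block is {\it used}. Replacing each used block by the arc $y_i\to y_i'$, and discarding the other blocks, gives a cycle cover of the digraph of $W$. Conversely, given such a cycle cover we can fill in the blocks one after another.

An unused block can be filled in through $f_i^{\tau_{i-1}}$, with weight $3$ and $\tau_i=\tau_{i-1}$, or by the direct arc, with weight $1$ and $\tau_i\neq\tau_{i-1}$. Its signed total is $3-1=2$.

In a used block one possibility is to take the direct arc and route $y_i$ to $y_i'$ through either $f_i^0$ or $f_i^1$. This contributes $-2$. The other is to enter $f_i^{\tau_{i-1}}$ from level $i-1$ and to enter the other $f$-vertex from $y_i$. One of the two $f$-vertices then exits to level $i$ and the other exits to $y_i'$. These two choices contribute $3$ and $-3$. So the signed total of a used block is $-2$.

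Hence a cycle cover with $\ell$ negative arcs contributes $2^L(-1)^\ell$, and $Z_0-Z_1=2^L\per W$.

Lastly, a block with $i>m$ has no arcs to the digraph of $W$, so the number of active vertices is the same on its two sides. Appending such a block therefore replaces $(Z_0,Z_1)$ by $(3Z_0+Z_1,Z_0+3Z_1)$. This doubles the difference and quadruples the sum, and doing it $\eta$ times gives the inequality.
\end{proof}

Theorem~\ref{thm:criterion} involves the sum of $Z(v)$ over all columns $v$. The next lemma makes $z_0$ and $z_1$ dominate that sum.

\begin{lemma}\label{lem:amplify}
Let $D$ be a digraph as in Proposition~\ref{prop:separate}, with $\nu$ vertices, and put $T=\nu^2$. Let $\ell$ be minimal such that $2^\ell\geq\nu+2T+4$, and let $r$ be either $2^\ell-1$ or $2^\ell-2$. One can construct in polynomial time an $r\times(r+1)$ matrix $M$ satisfying the hypotheses of Theorem~\ref{thm:criterion}, and a column $q$, such that for some $C>0$ and $0\leq R<2^T$
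$$2^\ell Z(q)=C\,2^{T+1}Z_0\qquad\text{and}\qquad\sum_{v\in A}Z(v)=C\big(2^T(Z_0+Z_1)+R\big).$$
Moreover $2^\ell\leq8\nu^2$.
\end{lemma}

\begin{proof}
Since $\nu\geq3$ we have $\nu+2T+4\leq4\nu^2$. So $2^\ell\leq8\nu^2\leq2^{T+1}$, and also $r\geq5$. Write $z_\tau^0=z_\tau$. Form $D'$ from $D$ by adding vertices $z_\tau^1,\ldots,z_\tau^T$ for $\tau=0,1$, each with a loop, and arcs $z_\tau^i\to z_\tau^j$ for $0\leq i<j\leq T$.

A new non-loop arc lies on no cycle, and a path that takes one must end at a new vertex. Therefore $Z_{D'}(v)=Z_D(v)$ for all vertices $v$ of $D$. There are $2^{j-1}$ paths from $z_\tau$ to $z_\tau^j$, so $Z_{D'}(z_\tau^j)=2^{j-1}Z_\tau$ for $j\geq1$. Summing gives
$$\sum_vZ_{D'}(v)=2^T(Z_0+Z_1)+R,$$
where $R$ is the sum of $Z_D(v)$ over the vertices $v\neq z_0,z_1$ of $D$. Each term is at most $(\nu-1)!$, so $0\leq R\leq\nu!<2^T$. Put $q=z_0^{T+2-\ell}$. This is a new vertex because $2\leq\ell\leq T+1$, and $2^\ell Z_{D'}(q)=2^{T+1}Z_0$.

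Now let $\rho=r+1-\nu-2T$, which is at least $3$. Obtain $M$ from $M_{D'}$ by adding $\rho$ rows of zeros and then $\rho$ columns of ones. The new rows can only be matched to the new columns. So $Z(v)=\rho!\,Z_{D'}(v)$ for each old column $v$, and $Z(v)=0$ for each new column. The lemma holds with $C=\rho!$.
\end{proof}

\section{Complexity of the chromatic posets}
\label{sec:complexity}

In this section we prove our main theorem and apply it to the two posets. We begin with the upper bound.

\begin{proposition}\label{prop:inPP}
Fix $\alpha_0$. For graphs with $\alpha(G)\leq\alpha_0$, deciding $e$-positivity and deciding Schur-positivity are both in $\PP$.
\end{proposition}

\begin{proof}
Let $G$ have $n$ vertices. The number $\langle X_G,e_\mu\rangle=[m_\mu]X_G$ counts proper colorings with prescribed class sizes. So it is a $\#\mathsf P$ function of $G$ and $\mu$, and it vanishes if $\mu_1>\alpha_0$. By equation~\eqref{eq:dual}, we may thus restrict $m_\lambda$ and $s_\lambda$ to $\alpha_0$ variables when computing $[e_\lambda]X_G$ and $[s_{\lambda^t}]X_G$. In particular both coefficients vanish unless $l(\lambda)\leq\alpha_0$, which leaves polynomially many partitions $\lambda$.

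In a fixed number of variables, the expansions of $m_\lambda$ and $s_\lambda$ as integer polynomials in $e_1,\ldots,e_{\alpha_0}$ can be found in polynomial time by linear algebra. Hence each coefficient is a $\GapP$ function of $G$ and $\lambda$, and deciding whether it is non-negative is in $\PP$. Positivity is a conjunction of polynomially many such conditions, so Theorem~\ref{thm:PP} (ii) applies.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\alpha_0\geq3$, both of the following problems are $\PP$-complete for graphs $G$ with $\alpha(G)\leq\alpha_0$.
\begin{enumerate}[(i)]
\item Decide whether $G$ is $e$-positive.
\item Decide whether $G$ is Schur-positive.
\end{enumerate}
Both remain $\PP$-hard for connected graphs that have exactly one independent set of size three and become $e$-positive when one edge is added. Problem (i) remains $\PP$-hard when these graphs are also required to be Schur-positive.
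\end{theorem}

\begin{proof}
By Proposition~\ref{prop:inPP} we only need to prove hardness, and we reduce from the problem in Theorem~\ref{thm:PP} (i). Let $\phi$ be a Boolean formula in $y_1,\ldots,y_N$ with $\#\phi$ satisfying assignments. Write it using only negation and conjunction, and read these as $1-y$ and multiplication. Then $g=4\phi-2-y_1y_2\cdots y_N$ is a formula as in Theorem~\ref{thm:Valiant}, and
$$\sum_{y\in\{0,1\}^N}g(y)=4\,\#\phi-2^{N+1}-1.$$
This number is odd, and it is positive exactly when $\#\phi>2^{N-1}$. So Theorem~\ref{thm:Valiant} gives a matrix $W$ with $\per W\neq0$, such that $\per W>0$ if and only if $\phi$ is a positive instance.

Apply Proposition~\ref{prop:separate} to $W$, with the least $\eta$ for which the number $\nu$ of vertices of $D$ satisfies $2^\eta\geq32\nu^2$. Since $\nu$ grows linearly with $\eta$, this takes polynomial time. We have $Z_0\neq Z_1$, and $Z_0>Z_1$ if and only if $\phi$ is a positive instance. Next apply Lemma~\ref{lem:amplify}, taking $r+1=2^\ell$ for problem (i) and $r+2=2^\ell$ for problem (ii). In either case Theorem~\ref{thm:criterion} says that $\Gamma(M,q)$ has the property in question if and only if
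$$2^T(Z_0-Z_1)\geq R.$$
Because $0\leq R<2^T$ and $Z_0-Z_1$ is a non-zero integer, this holds if and only if $Z_0>Z_1$. So both problems are $\PP$-hard, and by Remark~\ref{rem:shape} the graphs have the form stated.

It remains to show that the graph constructed for problem (i) is always Schur-positive. If $Z_0>Z_1$ it is $e$-positive, so suppose that $Z_0<Z_1$. By Theorem~\ref{thm:criterion} (ii) with $r+2=2^\ell+1$, we must show that
$$2^T(Z_1-Z_0)+R\leq2^{T+1-\ell}Z_0.$$
The inequality in Proposition~\ref{prop:separate} gives $Z_1\leq3Z_0$, and then $Z_1-Z_0\leq2^{2-\eta}Z_0$. So the left side is at most $2^{T+1}(Z_1-Z_0)\leq2^{T+3-\eta}Z_0$. This suffices because $2^\eta\geq32\nu^2\geq2^{\ell+2}$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:two} both problems are trivial when $\alpha_0\leq2$. So Theorem~\ref{thm:main} settles their complexity for every fixed bound on the independence number.
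\end{remark}

Combining this with Theorem~\ref{thm:PP} (iii) gives our answer to Stanley's question.

\begin{corollary}\label{cor:PH}
Unless the polynomial hierarchy collapses, neither the set of $e$-positive graphs nor the set of Schur-positive graphs lies in $\PH$. In particular, under this assumption, neither property nor its negation has certificates that can be checked in polynomial time.
\end{corollary}

\begin{remark}
A typical structural condition does lie in $\PH$. Examples are the absence of a given induced subgraph or contraction, being the incomparability graph of a $(3+1)$-free poset, and having a connected partition of every type. So does any finite Boolean combination of such conditions. Under the assumption of Corollary~\ref{cor:PH}, no such combination characterizes either property, even when $\alpha(G)=3$.
\end{remark}

\begin{corollary}\label{cor:posets}
The relations $G\geq_eH$ and $G\geq_sH$ are $\PP$-hard to decide. When $H=K_n$ and $\alpha(G)=3$ they are $\PP$-complete, and deciding $G\geq_eK_n$ remains $\PP$-hard given that $G\geq_sK_n$.
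\end{corollary}

\begin{proof}
The graphs in the proof of Theorem~\ref{thm:main} are connected, so this follows from Theorem~\ref{thm:DSvW}.
\end{proof}

\section{Further directions}
\label{sec:further}

It was proposed in~\cite{DSvW} to prove that a graph is $e$-positive by joining it to $K_n$ with a chain in the poset. Corollary~\ref{cor:posets} shows that, unless $\PH$ collapses, chains of polynomial length with efficiently verifiable steps cannot exist for all $e$-positive graphs. They may well exist within special families, and our results say nothing about two of the most studied ones.

The first is the family of trees, where the conjecture of~\cite{DSvWtrees} that a vertex of degree at least four rules out $e$-positivity is still open~\cite{Tom}. The second is the family of claw-free graphs. Our graphs contain claws with leaves $a$, $b$ and $c$, and these cause the one coefficient that can be negative. Claw-free graphs can also fail to be $e$-positive~\cite{Stan95} or Schur-positive~\cite{MM,Prajapati}, and they can contain two cliques joined by an arbitrary bipartite graph, as in Lemma~\ref{lem:average}. This suggests the following, which we have not been able to prove.

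\begin{conjecture}
Deciding $e$-positivity and deciding Schur-positivity are $\PP$-hard for claw-free graphs.
\end{conjecture}

\begin{remark}
Without a bound on the independence number there are superpolynomially many coefficients to check, and the proof of Proposition~\ref{prop:inPP} no longer applies. Both problems are then $\PP$-hard by Theorem~\ref{thm:main}, but we do not know whether they are complete for $\PP$ or for a larger class such as $\mathsf{coNP}^{\PP}$.
\end{remark}

\end{document}
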